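# A Short Proof that WCTL Model Checking of One-Clock Priced Timed Automata is PSPACE-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouyer, Larsen and Markey proved that model checking WCTL, the extension of CTL with cost-constrained modalities, is PSPACE-complete for priced timed automata with one clock. We give a short, self-contained proof of their theorem, for the full logic and with costs on both locations and transitions. It rests on two facts about the runs that follow a given path of the region graph and agree on which delays are zero. First, their costs at a given position form a point or an open interval, with explicit endpoints. Second, if each of them satisfies a cost-constrained until, then a single position witnesses this for all of them. Every modality thus becomes an ordinary CTL modality on a graph of exponential size.

---

Priced timed automata [ATP01, BFH+01] equip the timed automata of [AD94] with a measure of the resources that an execution consumes. A cost grows at a location-dependent rate while time elapses, and jumps when a transition is fired. Guards cannot read it, and several optimization problems are decidable for this model, including cheapest reachability [ATP01, BFH+01, BBBR07] and cheapest infinite scheduling [BBL08].

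Temporal logic makes it possible to nest questions about costs. The logic WCTL of [BBR04] does so by attaching cost constraints to the modalities of CTL. Its model-checking problem is undecidable [BBR04], even for automata with three clocks [BBM06].

Automata with one clock behave much better. Their reachability problem is NLOGSPACE-complete, and model checking TCTL, where the only cost is time, is PSPACE-complete [LMS04]. Bouyer, Larsen and Markey [BLM07, BLM08] showed that the latter bound extends to WCTL. To our knowledge, theirs is the only proof of this result. It treats the existential until with a graph labelled by open, half-open and closed intervals. Two further modalities need an extended graph, and the remaining ones are reduced to these by nine equivalences. Costs on transitions are removed by an unfolding, and the algorithm relies on a bound on the length of witnesses.

In this paper we replace these steps by two lemmas. We group runs by their *type*, which is their path in the region graph together with the information of which delays are zero. Lemma 2.4 gives a closed formula for the set of costs of a type. Lemma 2.6 exchanges the quantifiers "for every run of this type" and "there is a position". Universal and existential modalities can then be treated together. Costs on transitions need no separate argument, and neither does the length of witnesses.

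Several ingredients come from earlier work. From [BLM08] we keep the two-step plan, the statement of Proposition 2.3, and the observation that the cost of crossing a region is governed by the extreme rates met there. That observation is close to the corner-point abstraction [BBL08, BBBR07]. A marking of the moves of positive cost, related to our marking of delays, also appears in [BLM08]. On-the-fly evaluation goes back to [HKV96]. Our lower bound stores choices in the clock, as in [LMS04], and passes through quantified subset sum [Tra06, FJ15] by the textbook digit encoding. What we believe to be new is Lemma 2.6 and the uniform treatment it allows. The only results used without proof are Savitch's theorem and the PSPACE-completeness of quantified Boolean formulas.

Section 1 presents the model. Section 2 defines WCTL and proves the theorem: first the lower bound, then a sufficient granularity for regions, and finally the algorithm.

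## 1. Preliminaries

### 1.1. Priced Timed Automata

We work with a single clock $x$. A *clock constraint* is a conjunction of comparisons $x\sim k$, where $k\in\mathbb N$ and ${\sim}\in\{<,\le,=,\ge,>\}$. We fix a finite non-empty set $\mathsf{AP}$ of atomic propositions. All integers in the input are written in binary.

**Definition 1.1.** A *one-clock priced timed automaton* (PTA) consists of:

- a finite set of *locations*, one of which, $q_0$, is initial; each location carries a subset of $\mathsf{AP}$ and a clock constraint called its *invariant*;
- a finite set of *transitions*; each has a source, a target and a clock constraint called its *guard*, and may *reset* the clock;
- finitely many *cost functions*; each assigns a *rate* $\mathsf{cost}(q)\in\mathbb N$ to every location $q$ and a *discrete cost* $\mathsf{cost}(e)\in\mathbb N$ to every transition $e$.

A *state* is a pair $(q,v)$, where $v\in\mathbb R_{\ge0}$ satisfies the invariant of $q$. The initial state is $(q_0,0)$. A *move* $(q,v)\xrightarrow{t,e}(q',v')$ between two states waits for a *delay* $t\ge0$ within the invariant of $q$, and then fires a transition $e$ from $q$ to $q'$ whose guard holds at $v+t$. The new value $v'$ is $0$ if $e$ resets the clock, and $v+t$ otherwise. The move costs $t\cdot\mathsf{cost}(q)+\mathsf{cost}(e)$.

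A *run* $\varrho$ is a finite or infinite sequence of consecutive moves. We write $\varrho[n]$ for the state reached after $n$ moves, and $\varrho_{\le n}$ for the prefix formed by these moves. The cost of a finite run is the sum of the costs of its moves, so $\mathsf{cost}(\varrho_{\le n})$ is nondecreasing in $n$. As in [BLM08], automata are non-blocking (every state has an outgoing move), and time is not required to diverge along infinite runs.

### 1.2. Example

Consider a job with three locations: $\mathsf{Slow}$ (rate $1$, invariant $x<1$), $\mathsf{Fast}$ (rate $3$, invariant $x\le1$) and $\mathsf{Done}$ (rate $0$). The job may switch from $\mathsf{Slow}$ to $\mathsf{Fast}$ at any time, goes from $\mathsf{Fast}$ to $\mathsf{Done}$ when $x=1$, and then loops. There are no resets and no discrete costs. From $(\mathsf{Slow},v)$, switching after a delay $t\in[0,1-v)$ finishes the job at cost $t+3(1-v-t)$. The possible costs therefore form the interval $\big(1-v,\ 3(1-v)\big]$.

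## 2. Model Checking Branching-Time Logics

### 2.1. The Logic WCTL

The formulas of WCTL are given by
$$\varphi::=p\ \mid\ \neg\varphi\ \mid\ \varphi\vee\varphi\ \mid\ \mathbf E\,\varphi\,\mathbf U_{\mathsf{cost}\sim c}\,\varphi\ \mid\ \mathbf A\,\varphi\,\mathbf U_{\mathsf{cost}\sim c}\,\varphi,$$
where $p\in\mathsf{AP}$, $c\in\mathbb N$ and ${\sim}\in\{<,\le,=,\ge,>\}$. Each modality names a cost function of the automaton, and different modalities may name different ones. We omit the name when it is clear.

**Definition 2.1.** Atomic propositions and Boolean connectives have their usual meaning. An infinite run $\varrho$ satisfies $\varphi\,\mathbf U_{\mathsf{cost}\sim c}\,\psi$ if there is $n\ge1$ such that
$$\varrho[n]\models\psi,\qquad \varrho[k]\models\varphi\ \text{ for all } 0<k<n,\qquad \mathsf{cost}(\varrho_{\le n})\sim c.$$
A state satisfies $\mathbf E\,\varphi\,\mathbf U_{\mathsf{cost}\sim c}\,\psi$ if some infinite run from it satisfies $\varphi\,\mathbf U_{\mathsf{cost}\sim c}\,\psi$. It satisfies $\mathbf A\,\varphi\,\mathbf U_{\mathsf{cost}\sim c}\,\psi$ if all of them do.

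In the example of Section 1.2, the formula $\mathbf E\,\mathtt{true}\,\mathbf U_{=1}\,\mathsf{Done}$ holds at $(\mathsf{Slow},v)$ exactly when $0<v\le2/3$. Formulas can thus separate clock values that no guard separates.

**Theorem 2.2** ([BLM07, BLM08])**.** *Deciding whether the initial state of a one-clock PTA satisfies a WCTL formula is PSPACE-complete.*

*Proof of the lower bound.* It is PSPACE-complete to decide the truth of a formula $Q_1z_1\cdots Q_kz_k\,(\gamma_1\wedge\dots\wedge\gamma_m)$, where $Q_i\in\{\exists,\forall\}$ and each clause $\gamma_j$ has at most three literals [Sto76]. For a literal $y$, let $a(y)$ be the sum of $10^j$ over the clauses $\gamma_j$ containing $y$. Put $n=k+m$ and $B=\sum_{j=1}^m3\cdot10^j$, and let
$$S_i=\{a(z_i),a(\neg z_i)\}\quad(1\le i\le k),\qquad S_{k+j}=\{0,\,10^j,\,2\cdot10^j\},\quad Q_{k+j}=\exists\quad(1\le j\le m).$$
Adding one element from each $S_i$ produces no carry. The digit of weight $10^j$ is the number of true literals in $\gamma_j$ plus a slack of $0$, $1$ or $2$, so it can be made equal to $3$ exactly when $\gamma_j$ is satisfied. Hence the formula is true if and only if
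$$Q_1s_1\in S_1\ \cdots\ Q_ns_n\in S_n:\quad s_1+\dots+s_n=B.\tag{1}$$

Let $S_0=\{0\}$. Take a location $(i,s)$ for each $0\le i\le n$ and $s\in S_i$, with $(0,0)$ initial, and one more location $f$, the only one labelled $p$. All rates are $1$, all invariants are trivial, and nothing is reset. For $1\le i\le n$, each $(i-1,s')$ has an unguarded transition to each $(i,s)$, of discrete cost $B-s\ge0$. Each $(n,s)$ has a transition to $f$ with guard $x=B$ and discrete cost $0$. Unguarded loops on $f$ and on each $(n,s)$ make the automaton non-blocking.

The formula $\langle\exists\rangle\theta=\mathbf E\,\mathtt{false}\,\mathbf U_{=B}\,\theta$ says that some single move of cost $B$ leads to $\theta$. Let $\langle\forall\rangle\theta=\neg\langle\exists\rangle\neg\theta$. From $((i-1,s'),v)$, the moves of cost $B$ lead precisely to the states $((i,s),v+s)$ with $s\in S_i$. Moreover, $\mathbf E\,\mathtt{false}\,\mathbf U_{=0}\,p$ holds at $((n,s),v)$ exactly when $v=B$. So the initial state satisfies $\langle Q_1\rangle\cdots\langle Q_n\rangle\,\mathbf E\,\mathtt{false}\,\mathbf U_{=0}\,p$ if and only if (1) holds. ∎

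For the upper bound, Section 2.2 finds regions on which a formula has a constant truth value, and Section 2.3 evaluates the formula on these regions in polynomial space.

### 2.2. Sufficient Granularity for WCTL

Fix a one-clock PTA. Let $M$ be the largest constant in its guards and invariants ($0$ if there is none). Let $C$ be the least common multiple of the positive rates of all its cost functions ($1$ if there is none).

For an integer $N\ge1$, the *$N$-regions* are the points $\{k/N\}$ with $0\le k\le MN$, the open intervals between consecutive points, and $(M,\infty)$. The open regions are called *cells*. A formula is *$N$-uniform* if its truth value at $(q,v)$ depends only on $q$ and the $N$-region of $v$. It is then $N'$-uniform for every multiple $N'$ of $N$. Let $h(\Phi)$ be the nesting depth in $\Phi$ of the modalities whose constraint is not "$\ge0$".

**Proposition 2.3.** *Every WCTL formula $\Phi$ is $C^{h(\Phi)}$-uniform.*

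We first study a single modality. To this end we fix $N$, a cost function $\mathsf{cost}$, and a state $(q,v)$ from which all runs start.

▶ **Types.** The *label* of a move is the triple $(J,z,e)$, where $e$ is the transition fired, $J$ is the region of the clock at the end of the delay, and the bit $z$ tells whether the delay is positive.

From any point of a region $I$, a positive delay can bring the clock to any later region, and can keep it in $I$ exactly when $I$ is a cell. Guards and invariants are unions of regions. So the labels available at a state depend only on its location and region, and so do the location and region to which each label leads. This defines the *region graph* $H$, whose vertices are pairs (location, region) and whose edges carry labels [AD94].

A *type* is a finite or infinite path of $H$ starting at the vertex of $(q,v)$. Every run has a type. Conversely, building runs move by move shows that every type $\tau$ is the type of a run, and that every run whose type is a prefix of $\tau$ extends to a run of type $\tau$.

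▶ **The costs of a type.** Cut every delay of a run at the point regions it passes. This splits the delay into *pieces*, each of which has positive length, lies in one cell, and has the rate of the current location. A zero delay has no pieces.

A *visit* is a maximal sequence of consecutive pieces that lie in the same cell and are not separated by a reset. A visit $V$ is *complete* if the clock reaches the right end of the cell during $V$. Its *width* $w_V$ is the distance from the clock value at which $V$ begins to that right end. We write $r_V^-$ and $r_V^+$ for the least and greatest rates of its pieces.

Every visit begins at the left end of its cell, except that the first one may begin at $v$. Therefore:

> **(W)** Every width is $1/N$ or $\infty$, except that, if $v$ lies in a bounded cell $(a,b)$, the first visit may have width $b-v$.

The type determines the pieces, their rates, their grouping into visits, which visits are complete, and whether the exception in (W) occurs. Only the lengths of the pieces vary, subject to the following condition:

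> **(L)** The lengths are positive. In a complete visit they add up to the width. In an incomplete visit every partial sum is less than the width.

Conversely, any lengths satisfying (L) take the clock through the prescribed regions, and so define a run of the given type. In particular, the lengths in different visits can be chosen independently.

For $a\le b\le\infty$ with $a$ finite, let $\langle a,b\rangle$ denote $\{a\}$ if $a=b$, and the open interval $(a,b)$ otherwise. We use the convention $\infty\cdot0=0$.

**Lemma 2.4.** *Let $\sigma$ be a finite type, and let $D$ be the sum of the discrete costs along it. The set $R(\sigma)$ of the costs of the runs of type $\sigma$ is $\langle\mathsf{lo}(\sigma),\mathsf{hi}(\sigma)\rangle$, where*
$$\mathsf{lo}(\sigma)=D+\sum_{V\text{ complete}}w_V\,r_V^-,\qquad \mathsf{hi}(\sigma)=D+\sum_{V}w_V\,r_V^+ .\tag{2}$$

*Proof.* The cost of a complete visit is $w_V$ times an average of its rates, taken with arbitrary positive weights. It thus ranges over $\langle w_Vr_V^-,w_Vr_V^+\rangle$. An incomplete visit of finite width behaves like a complete one with an extra piece of rate $0$, so its cost ranges over $\langle0,w_Vr_V^+\rangle$. The same expression is correct for infinite width, where the lengths are arbitrary positive numbers. Finally, visits are independent, and $\langle a,b\rangle+\langle a',b'\rangle=\langle a+a',b+b'\rangle$. ∎

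**Example 2.5.** Take $N=1$ in the example of Section 1.2. Two types of length $2$ start from $(\mathsf{Slow},v)$, and each has a single visit, which is complete and has width $1-v$. If the first delay is zero, the only rate is $3$, and $R=\{3(1-v)\}$. Otherwise the rates are $1$ and $3$, and $R=\big(1-v,\,3(1-v)\big)$.

▶ **Exchanging the quantifiers.** The next lemma is what handles the universal modalities.

**Lemma 2.6.** *Let $\tau$ be an infinite type, $W$ a set of positive integers, and "$\sim c$" a constraint. Suppose that for every run $\varrho$ of type $\tau$ there is $n\in W$ with $\mathsf{cost}(\varrho_{\le n})\sim c$. Then there is $n\in W$ such that $\mathsf{cost}(\varrho_{\le n})\sim c$ for every run $\varrho$ of type $\tau$.*

*Proof.* The set $W$ is non-empty, since $\tau$ is the type of some run. Costs do not decrease along a run. So $n=\min W$ works if $\sim$ is $<$ or $\le$, and $n=\max W$ works if $\sim$ is $>$ or $\ge$ and $W$ is finite. Two cases remain.

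*Case 1: $\sim$ is $>$ or $\ge$, and $W$ is infinite.* We claim that $\mathsf{lo}(\tau_{\le n})\ge c$ for all large $n$. These numbers are partial sums of the series formed by the discrete costs of $\tau$ and the terms $w_Vr_V^-$ of its complete visits. By (W), all terms but at most one are nonnegative multiples of $1/N$. If the claim fails, all partial sums are below $c$. Only finitely many terms are then nonzero, so the series has a sum $\lambda<c$.

Choose the lengths so that the $j$-th visit ($j\ge1$) costs at most $(c-\lambda)/2^{j+1}$ more than it contributes to $\lambda$. In a complete visit, give almost all of the width to a piece of least rate. In an incomplete visit, finite or not, make the total length small enough. Every prefix of the resulting run costs at most $\lambda+(c-\lambda)/2<c$. This contradicts the hypothesis and proves the claim.

Now take any run $\varrho$ of type $\tau$, and $n\in W$ with $\mathsf{cost}(\varrho_{\le n})\sim c$. Since $W$ is infinite, we may increase $n$ so that also $\mathsf{lo}(\tau_{\le n})\ge c$. By Lemma 2.4, $R(\tau_{\le n})$ is either the singleton $\{\mathsf{cost}(\varrho_{\le n})\}$ or an open interval contained in $(c,\infty)$. In both cases all its elements satisfy $\sim c$.

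*Case 2: $\sim$ is $=$.* Let $u_i$ be the clock value at the end of the $i$-th delay. Call $i$ *free* if, according to $\tau$, this delay is positive and ends in a cell. Before and after each delay, the clock equals $v$, a rational number, or a free $u_i$, in a way prescribed by $\tau$. Hence all runs $\varrho$ of type $\tau$ satisfy
$$\mathsf{cost}(\varrho_{\le n})=\alpha_n+\sum_{i\le n,\ i\text{ free}}\beta_{n,i}\,u_i,$$
where $\alpha_n\in\mathbb Q+\mathbb Qv$ and $\beta_{n,i}\in\mathbb Z$ do not depend on $\varrho$.

Build a run of type $\tau$ move by move. At a free index $i$, the value $u_i$ may be chosen anywhere in a non-empty open interval. Choose it outside the $\mathbb Q$-linear span of $1$, $v$ and the earlier free values, which is a countable set. By hypothesis, this run has cost $c$ at some position $n\in W$. All the $\beta_{n,i}$ must then vanish, for otherwise the last $u_i$ with a nonzero coefficient would lie in the span it was chosen to avoid. So $\alpha_n=c$, and every run of type $\tau$ has cost $c$ at position $n$. ∎

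▶ **From runs to types.** Let $\Phi$ be $\mathbf E\,\varphi\,\mathbf U_{\sim c}\,\psi$ or $\mathbf A\,\varphi\,\mathbf U_{\sim c}\,\psi$, where $\varphi$ and $\psi$ are $N$-uniform and thus have truth values at the vertices of $H$. Call a finite type $\sigma$ *good* if its last vertex satisfies $\psi$ and

- for $\mathbf E$: some element of $R(\sigma)$ satisfies $\sim c$;
- for $\mathbf A$: every element of $R(\sigma)$ satisfies $\sim c$.

**Corollary 2.7.** *The state $(q,v)$ satisfies $\Phi$ if and only if some (for $\mathbf E$) or every (for $\mathbf A$) infinite type has a good prefix of some length $n\ge1$ whose vertices at positions $1,\dots,n-1$ satisfy $\varphi$. Whether $\sigma$ is good depends only on its last vertex and on the signs of $\mathsf{lo}(\sigma)-c$ and $\mathsf{hi}(\sigma)-c$.*

*Proof.* For an infinite type $\tau$, let $W$ be the set of $n\ge1$ such that $\psi$ holds at position $n$ of $\tau$ and $\varphi$ holds at positions $1,\dots,n-1$. A run $\varrho$ of type $\tau$ satisfies $\varphi\,\mathbf U_{\sim c}\,\psi$ exactly when $\mathsf{cost}(\varrho_{\le n})\sim c$ for some $n\in W$. As $\varrho$ varies, $\mathsf{cost}(\varrho_{\le n})$ ranges over $R(\tau_{\le n})$. This gives the first statement directly for $\mathbf E$, and by Lemma 2.6 for $\mathbf A$.

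For the second, Lemma 2.4 shows that $R(\sigma)$ has an element below $c$ iff $\mathsf{lo}(\sigma)<c$, and an element above $c$ iff $\mathsf{hi}(\sigma)>c$. It contains $c$ iff $\mathsf{lo}(\sigma)<c<\mathsf{hi}(\sigma)$ or $\mathsf{lo}(\sigma)=c=\mathsf{hi}(\sigma)$. ∎

*Proof of Proposition 2.3.* We use induction on $\Phi$. Atomic propositions and Boolean connectives are immediate. Let $\Phi$ be a modality with arguments $\varphi$ and $\psi$. Both are $N$-uniform for $N=C^{\max(h(\varphi),h(\psi))}$.

Let $v$ vary in one $N$-region, which does not change the set of types from $(q,v)$. If the constraint is "$\ge0$", a type is good as soon as its last vertex satisfies $\psi$, so $\Phi$ is $N$-uniform by Corollary 2.7.

Otherwise, fix a finite type $\sigma$. By (W) and (2), each of $\mathsf{lo}(\sigma)-c$ and $\mathsf{hi}(\sigma)-c$ is either independent of $v$, or of the form $\beta-rv$ with $\beta\in\frac1N\mathbb Z$ and $r$ a positive rate. The second form occurs only when $v$ ranges over a bounded cell. It vanishes only at $v=\beta/r$, which is a multiple of $1/(NC)$ because $r$ divides $C$. So both signs are constant on each $NC$-region. By Corollary 2.7, $\Phi$ is uniform for $NC=C^{h(\Phi)}$. ∎

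**Remark 2.8.** Lemma 2.6 depends on the form of the constraints. Suppose that the costs at positions $1$ and $2$ are $y$ and $y+1$, where $y$ ranges over $(0,2)$. Every run then has a cost in $[1,2]$ at one of these positions, but neither position works for all runs.

### 2.3. Algorithm and Complexity

We now prove the upper bound of Theorem 2.2. Let $\Phi$ be the input formula, and let $N=C^{h(\Phi)}$. This number has polynomially many bits, and every subformula of $\Phi$ is $N$-uniform by Proposition 2.3.

We describe a recursive procedure that decides whether a subformula $\Psi$ holds at a vertex $(q,I)$ of $H$. The answer to the problem is its result for $\Phi$ at $(q_0,\{0\})$. Atomic propositions and Boolean connectives are handled directly, so let $\Psi$ be a modality with arguments $\varphi,\psi$ and constraint $\mathsf{cost}\sim c$. Choose a multiple $v\le M+1$ of $1/(2N)$ in $I$. We apply Corollary 2.7 at $(q,v)$.

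▶ **A finite graph.** A visit of a finite type is *finished* if it is complete or followed by a reset. Only the last visit can be unfinished. The *summary* of a finite type $\sigma$ consists of:

- its last vertex;
- the two sums in (2), restricted to $D$ and the finished visits and truncated at $c+1$, which we call $\mathsf{lo}'$ and $\mathsf{hi}'$;
- the triple $(w,r^-,r^+)$ of the unfinished visit, if there is one.

By (W), $\mathsf{lo}'$, $\mathsf{hi}'$ and all finite widths are multiples of $1/(2N)$. A summary therefore fits in $b$ bits, with $b$ polynomial in the size of the input. The numbers $\mathsf{lo}(\sigma)$ and $\mathsf{hi}(\sigma)$ compare with $c$ as $\mathsf{lo}'$ and $\mathsf{hi}'+wr^+$ do, the term $wr^+$ being absent if all visits are finished. So the summary determines whether $\sigma$ is good, given one recursive call on $\psi$.

When $\sigma$ is extended by an edge $(J,z,e)$ of $H$, the new summary can be computed from the old one in polynomial space:

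1. Go through the pieces of the new delay in order. For each, open a visit if none is unfinished, with the width given by (W), and update $r^-$ and $r^+$ with the current rate. If the piece reaches the right end of its cell, add $wr^-$ to $\mathsf{lo}'$, add $wr^+$ to $\mathsf{hi}'$, and close the visit.
2. If $e$ resets the clock and a visit is unfinished, add $wr^+$ to $\mathsf{hi}'$ and close the visit.
3. Add $\mathsf{cost}(e)$ to both sums, truncate them at $c+1$, and record the new vertex of $H$.

Truncation commutes with these updates because all the terms added are nonnegative. The updates are the edges of a labelled graph $G$ with at most $2^b$ vertices. The paths of $G$ from the summary of the empty type correspond exactly to the types.

▶ **A PSPACE algorithm.** By Corollary 2.7, it remains to check an ordinary until in $G$. All paths below start at the summary of the empty type and have at least one edge. Since the automaton is non-blocking, each of them extends to an infinite path.

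- For $\mathbf E$, the formula $\Psi$ holds iff some path ends in a good vertex and has all its intermediate vertices satisfying $\varphi$.
- For $\mathbf A$, the formula $\Psi$ fails iff some path has no good vertex after its start, and either ends in a vertex violating $\varphi$ or has length $2^b+1$. In the latter case a vertex repeats after the start, which gives an infinite path with no good vertex at a positive position.

Both are reachability questions in a graph whose vertices have $O(b)$ bits, namely a summary and a counter. By Savitch's theorem [Sav70], such a question can be decided deterministically in space $O(b^2)$, plus the space needed to test one edge or one target vertex. Here such a test takes polynomial space, plus recursive calls on $\varphi$ and $\psi$ that are made one at a time and reuse their space.

Each level of the recursion thus adds the same polynomial amount of space, and there are at most $|\Phi|$ levels. This completes the proof of Theorem 2.2. ∎

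## 3. Conclusion

We have reproved that WCTL model checking of one-clock priced timed automata is PSPACE-complete, with the same granularity as in [BLM08]. Recording which delays are zero makes each set of costs a point or an open interval, and Lemma 2.6 makes these sets sufficient for universal modalities too. Formula (2) then gives both the granularity and the algorithm. The linear-time results of [BLM08] are separate from this theorem and are not addressed here.

The argument uses the single clock through the independence of visits, which has no direct analogue for two clocks. It also uses the fact that each modality compares one cost with one constant. By Remark 2.8, universal modalities with several constraints would need a replacement for Lemma 2.6.
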